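\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the optimal error bounds for the Landau constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Li, Liu, Xu and Zhao proved that every remainder in the expansion of the Landau constants
$$\pi G_n\sim \ln N+\gamma+4\ln 2+\sum_{s=1}^\infty\frac{\beta_{2s}}{N^{2s}},\qquad N=n+\frac34,$$
lies strictly between zero and the first omitted term, for all $n\geq0$. We give a short proof, based on the identity
$$\pi G_n=\ln N+\gamma+4\ln 2+\frac12\int_{\R}\ln\left(1+\frac{t^2}{N^2}\right)w(t)\,dt,$$
where $w$ is an explicit probability density. The identity comes from the Poisson formula and one residue, and the theorem then follows from Taylor's formula for $\ln(1+u)$. The proof needs no estimate of the coefficients and no numerical verification.

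\medskip
\noindent{\it MSC2020:} 41A60; 41A17; 33B15

\medskip
\noindent{\it Keywords:} Landau constants; enveloping series; error bound; integral representation.

\section{Introduction and statement of results}

In 1913, Landau \cite{Landau} determined how large the sum of the first $n+1$ Maclaurin coefficients can be for an analytic function bounded by $1$ in the unit disc. The maximum of its modulus is the Landau constant
\begin{equation}\label{Gn}
G_n=\sum_{k=0}^n a_k^2,\qquad a_k=\frac1{4^k}\binom{2k}{k}=\frac{\Gamma(k+1/2)}{\sqrt\pi\,\Gamma(k+1)}.
\end{equation}
He also found that $\pi G_n\sim\ln n$. Later authors refined this by inequalities valid for every $n$ and by asymptotic expansions.

\subsection{Bounds of fixed order}

Brutman \cite{Brutman} and Falaleev \cite{Falaleev} compared $G_n$ with shifted logarithms, while Cvijovi\'c and Klinowski \cite{CK} and Alzer \cite{Alzer} compared it with the digamma function. Correction terms of orders up to $n^{-3}$, $n^{-5}$ and $n^{-7}$ appear in the inequalities of Zhao \cite{Zhao}, Mortici \cite{Mortici} and Granath \cite{Granath}, respectively.

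\subsection{Asymptotic expansions}

Watson \cite{Watson} showed that $\pi G_n-\ln n\to\gamma+4\ln2$, where $\gamma$ is Euler's constant, and computed further terms. Complete expansions in powers of $1/(n+h)$ are derived in \cite{NemesNemes,Nemes,LLXZ1}. For $h=3/4$ only even powers occur:
\begin{equation}\label{expansion}
\pi G_n\sim \ln N+\gamma+4\ln 2+\sum_{s=1}^\infty\frac{\beta_{2s}}{N^{2s}},\qquad N=n+\frac34\to\infty.
\end{equation}
Nemes \cite{Nemes} proved that these coefficients alternate in sign. We keep the notation $N=n+3/4$ throughout, and write the remainders as
\begin{equation}\label{eps}
\varepsilon_l(N)=\pi G_n-\ln N-\gamma-4\ln2-\sum_{s=1}^{l-1}\frac{\beta_{2s}}{N^{2s}},\qquad l=1,2,\dots.
\end{equation}

\subsection{The question of the sign of the remainder}

Li, Liu, Xu and Zhao \cite{LLXZ2} asked whether the remainders alternate as well, for every $n$, and proved that they do. They apply a second-order difference operator to $\varepsilon_l$ and find the sign of the result by induction on $l$. The induction requires a uniform bound for ratios of consecutive coefficients. To obtain it, they identify a hypergeometric generating function, continue it past its logarithmic singularities, estimate three contour integrals with explicit constants, and check ten initial cases numerically.

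Zhao, Long and Zhao \cite{ZLZ} later used the same method to prove Granath's conjecture on the expansion with $h=1$. We know of no other proof of the theorem in \cite{LLXZ2}.

\subsection{Statement of results}

Our purpose is to give a direct proof of that theorem.

\begin{thm}[{\cite[Theorem 1]{LLXZ2}}]\label{thm1}
Let the coefficients $\beta_{2s}$ be defined by the recursion \eqref{rec} below. Then
$$(-1)^{l+1}\varepsilon_l(N)>0\qquad\text{for all integers } l\geq1,\ n\geq0.$$
\end{thm}

Since $\varepsilon_l(N)-\varepsilon_{l+1}(N)=\beta_{2l}/N^{2l}$, the error bounds and the two-sided inequalities follow at once.

\begin{thm}[{\cite[Theorems 2 and 3]{LLXZ2}}]\label{thm2}
For all integers $n\geq0$ and $l,k,m\geq1$,
$$0<(-1)^{l+1}\varepsilon_l(N)<\frac{(-1)^{l+1}\beta_{2l}}{N^{2l}}$$
and
$$\sum_{s=1}^{2m}\frac{\beta_{2s}}{N^{2s}}<\pi G_n-\ln N-\gamma-4\ln2<\sum_{s=1}^{2k-1}\frac{\beta_{2s}}{N^{2s}}.$$
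\end{thm}

We shall write $\varepsilon_1(N)$ as an average of the functions $\frac12\ln(1+t^2/N^2)$, whose remainders visibly alternate. This follows the classical treatment of Stirling's series by Binet's second formula.

The weight is the convolution of two known densities, $p$ and $q$ in \eqref{pq}. The first is the measure of Brouncker's continued fraction, given by Khrushchev \cite[Theorem 6.53]{Khrushchev}. Elezovi\'c \cite[Section 3]{Elezovic} derives it from boundary values on the imaginary axis, as we do, and the fraction itself was applied to $G_n$ by Granath \cite{Granath}. The second is the kernel in Touchard's integral for the Bernoulli polynomials \cite{Touchard}; its action on the logarithm is described by Dixit, Moll and Vignat \cite[Section 2]{DMV}. Our contribution is the observation that the convolution represents $G_n$ and so yields Theorem \ref{thm1}. Everything we need about $p$ and $q$ is proved below, as is Watson's limit.

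\section{Proof of Theorem \ref{thm1}}

We use two lemmas. The first only identifies the coefficients. The second is the integral representation, and its proof occupies Section \ref{sec3}.

\subsection{The coefficients $\beta_{2s}$}

The coefficients are defined in \cite[(2.4)--(2.6)]{LLXZ2} by
\begin{equation}\label{rec}
\sum_{j=1}^{s-1}d_{j,s}\,\beta_{2j}=\frac1s-\frac1{2s-1}+\frac1{16(s-1)},\qquad s=2,3,\dots,
\end{equation}
where $d_{j,j+1}=4j^2$ and, for $s\geq j+2$,
$$d_{j,s}=\frac{(2s+2j-2)\,(2s-2)!}{(2s-2j)!\,(2j-1)!}+\frac{(2s-3)!}{8\,(2s-2j-2)!\,(2j-1)!}.$$
For completeness we include the substitution, from \cite{LLXZ1,LLXZ2}, that leads to this recursion.

\begin{lem}\label{lem1}
If $\pi G_n\sim\ln N+C+\sum_{s\geq1}b_{2s}N^{-2s}$ as $n\to\infty$, with constants $C$ and $b_{2s}$, then $b_{2s}=\beta_{2s}$ for all $s$.
\end{lem}

\begin{proof}
Put $x=1/N$. Since $a_{n+1}/a_n=(1-x/4)/(1+x/4)$, we have
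$$(1+x/4)^2(G_{n+1}-G_n)+(1-x/4)^2(G_{n-1}-G_n)=0,\qquad n\geq1.$$
Inserting the expansion shows that the formal power series
$$\left(1-\frac x4\right)^2\Big\{\ln(1-x)+\sum_{j\geq1}b_{2j}x^{2j}\big[(1-x)^{-2j}-1\big]\Big\}$$
has zero even part. Consider twice its coefficient of $x^{2s}$, where $s\geq2$. The logarithm contributes the negative of the right-hand side of \eqref{rec}. Each $b_{2j}$ with $j<s$ occurs with the factor
$$2\binom{2s-1}{2j-1}-\binom{2s-2}{2j-1}+\frac18\binom{2s-3}{2j-1},$$
the last term being omitted when $s=j+1$. This factor equals $d_{j,s}$. Hence the $b_{2j}$ satisfy \eqref{rec}, which has only one solution.
\end{proof}

\subsection{An integral for $G_n$}

For real $t$, define
\begin{equation}\label{pq}
p(t)=\frac{|\Gamma(\frac14+it)|^4}{2\pi^3},\qquad q(t)=\frac{\pi}{2\cosh^2\pi t},\qquad w(t)=\int_{\R}p(y)\,q(t-y)\,dy.
\end{equation}
These three functions are positive and even.

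\begin{lem}\label{lem2}
The function $w$ is a probability density with finite moments of all orders, and for every integer $n\geq0$,
\begin{equation}\label{rep}
\pi G_n=\ln N+\gamma+4\ln2+\frac12\int_{\R}\ln\left(1+\frac{t^2}{N^2}\right)w(t)\,dt.
\end{equation}
\end{lem}

\subsection{Proof of Theorem \ref{thm1}}

For $u>0$ and $l\geq1$, integration of a finite geometric sum gives
$$\ln(1+u)=\sum_{s=1}^{l-1}\frac{(-1)^{s+1}u^s}{s}+(-1)^{l+1}r_l(u),\qquad 0<r_l(u):=\int_0^u\frac{v^{l-1}\,dv}{1+v}<\frac{u^l}{l}.$$
Insert this in \eqref{rep} with $u=t^2/N^2$. Writing
\begin{equation}\label{moments}
b_{2s}=\frac{(-1)^{s+1}}{2s}\int_{\R}t^{2s}w(t)\,dt,
\end{equation}
we obtain, for all $n\geq0$,
\begin{equation}\label{remainder}
\pi G_n-\ln N-\gamma-4\ln2-\sum_{s=1}^{l-1}\frac{b_{2s}}{N^{2s}}=\frac{(-1)^{l+1}}2\int_{\R}r_l\left(\frac{t^2}{N^2}\right)w(t)\,dt.
\end{equation}
For each $l$ the right-hand side is at most $|b_{2l}|/N^{2l}$ in modulus, so Lemma \ref{lem1} gives $b_{2s}=\beta_{2s}$. The left-hand side is therefore $\varepsilon_l(N)$. The integral on the right is positive, which proves the theorem. \qed

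\section{Proof of Lemma \ref{lem2}}\label{sec3}

In Section \ref{sec31} we write $\pi a_n^2$ as an average of reciprocals with weight $p$. In Section \ref{sec32} we write each reciprocal as an averaged difference of logarithms with weight $q$, so that the sum \eqref{Gn} telescopes. This gives \eqref{rep} up to an additive constant, which is evaluated in Section \ref{sec33}.

\subsection{The summands}\label{sec31}

Let
$$f(z)=\frac{\Gamma(z+1/4)^2}{\Gamma(z+3/4)^2},\qquad\text{so that}\qquad f(n+1/4)=\pi a_n^2.$$
This function is analytic for $\Re z>-1/4$. By Stirling's formula, $zf(z)\to1$ as $z\to\infty$ in $\Re z\geq0$ (see \cite[(5.11.12)]{NIST}), so $f$ is bounded in that half-plane. The reflection formula $\Gamma(\zeta)\Gamma(1-\zeta)=\pi/\sin\pi\zeta$, taken at $\zeta=1/4-iy$ with $y$ real, gives
$$f(iy)=\frac{|\Gamma(\frac14+iy)|^4}{\pi^2}\,\sin^2\left(\frac\pi4-i\pi y\right)=\pi p(y)\,(1-i\sinh2\pi y).$$
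Thus $\Re f(iy)=\pi p(y)$. Moreover $p(y)=O(e^{-2\pi|y|})$, because $f(iy)$ is bounded.

A function that is harmonic in a half-plane, and bounded and continuous in its closure, is the Poisson integral of its boundary values. Applying this to $\Re f$ and using the evenness of $p$, we get
\begin{equation}\label{poisson}
f(x)=\int_{\R}\frac{x\,p(y)}{x^2+y^2}\,dy=\int_{\R}\frac{p(y)}{x+iy}\,dy,\qquad x>0.
\end{equation}
Multiplying by $x$ and letting $x\to\infty$ shows that $\int_{\R}p=1$. The function $q(t)=(\frac12\tanh\pi t)'$ also has integral $1$ and decays exponentially. Hence the convolution $w$ is a probability density with finite moments of all orders.

\subsection{Summation}\label{sec32}

All logarithms are principal. For $\Re z>1/2$ we have
\begin{equation}\label{residue}
\frac1z=\int_{\R}\Big\{\ln\big(z+\tfrac12+it\big)-\ln\big(z-\tfrac12+it\big)\Big\}\,q(t)\,dt.
\end{equation}
To see this, integrate $\pi^2\ln(z+\zeta)/\sin^2\pi\zeta$ with respect to $\zeta$ around the rectangle with vertices $\pm\frac12\pm iT$. The only singularity inside is $\zeta=0$, with residue $1/z$. On the vertical sides $\zeta=\pm\frac12+it$ we have $\pi^2/\sin^2\pi\zeta=2\pi q(t)$, and the horizontal sides contribute $O(e^{-2\pi T}\ln T)$. Letting $T\to\infty$ gives \eqref{residue}.

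For $x>0$, put
$$W(x)=\int_{\R}\ln(x+it)\,w(t)\,dt=\int_{\R}\int_{\R}\ln(x+iy+it)\,q(t)\,p(y)\,dt\,dy.$$
Both integrals converge absolutely, since $|\ln(x+it)|\leq|\ln x|+|t|/x$. Take $z=x+iy$ in \eqref{residue} and integrate against $p(y)$. By \eqref{poisson},
$$W(x+\tfrac12)-W(x-\tfrac12)=f(x),\qquad x>\tfrac12.$$
At $x=n+1/4$ with $n\geq1$, this reads $W(N)-W(N-1)=\pi G_n-\pi G_{n-1}$. Therefore $\pi G_n-W(N)$ has the same value $C$ for all $n\geq0$. As $w$ is even and has integral $1$, it follows that
\begin{equation}\label{repC}
\pi G_n=C+W(N)=\ln N+C+\frac12\int_{\R}\ln\left(1+\frac{t^2}{N^2}\right)w(t)\,dt,\qquad n\geq0.
\end{equation}

\subsection{The constant}\label{sec33}

The last integral is $O(N^{-2})$, so $C=\lim_{n\to\infty}(\pi G_n-\ln n)$. This is Watson's limit, which can be computed from the Wallis integrals and the binomial series:
$$\int_0^{\pi/2}\sin^{2k}\theta\,d\theta=\frac{\pi a_k}2,\qquad\int_0^{\pi/2}\sin^{2k+1}\theta\,d\theta=\frac1{(2k+1)a_k},\qquad\sum_{k=0}^\infty a_k\sin^{2k}\theta=\frac1{\cos\theta},$$
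the last for $0\leq\theta<\pi/2$. By monotone convergence,
\begin{align*}
\sum_{k=0}^\infty\left(\pi a_k^2-\frac2{2k+1}\right)&=2\sum_{k=0}^\infty a_k\int_0^{\pi/2}(1-\sin\theta)\sin^{2k}\theta\,d\theta\\
&=2\int_0^{\pi/2}\frac{1-\sin\theta}{\cos\theta}\,d\theta=2\ln2.
\end{align*}
Since $\sum_{k=0}^n2/(2k+1)=\ln n+\gamma+2\ln2+o(1)$, we conclude that $C=\gamma+4\ln2$. Thus \eqref{repC} is \eqref{rep}, and Lemma \ref{lem2} is proved. \qed

\section{Discussion}

Formula \eqref{remainder} gives somewhat more than the sign of the remainder. It can be written as
$$N^{2l}|\varepsilon_l(N)|=\frac12\int_{\R}t^{2l}w(t)\int_0^1\frac{v^{l-1}\,dv}{1+vt^2/N^2}\,dt.$$
Hence, for each $l$, the ratio of the remainder to the first omitted term increases strictly with $n$ and tends to $1$. This is the ratio plotted in \cite[Figure 1]{LLXZ2}.

By \eqref{moments}, the numbers $(-1)^{s+1}2s\,\beta_{2s}$ are the even moments of $w$, which also recovers Nemes' result on the signs of the coefficients. The generating function studied in \cite[Section 3]{LLXZ2} is the moment generating function of $w$:
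$$1+\sum_{s=1}^\infty\frac{|\beta_{2s}|}{(2s-1)!}\,x^{2s}=\int_{\R}e^{xt}w(t)\,dt,\qquad|x|<2\pi.$$

We close with a check of \eqref{moments}. By \eqref{poisson} and the expansion $xf(x)=1-\frac1{32}x^{-2}+\frac{11}{2048}x^{-4}+O(x^{-6})$, the second and fourth moments of $p$ are $\frac1{32}$ and $\frac{11}{2048}$. Those of $q$ are $\frac1{12}$ and $\frac7{240}$. Therefore
$$\beta_2=\frac12\left(\frac1{32}+\frac1{12}\right)=\frac{11}{192},\qquad\beta_4=-\frac14\left(\frac{11}{2048}+\frac6{32\cdot12}+\frac7{240}\right)=-\frac{1541}{122880},$$
in agreement with \cite[Table 1]{LLXZ2}.

\end{document}
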